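\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\JS}{JS}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\noi}{\noindent}

\begin{document}

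\title[Skein modules of $S^1\times S^2$ at roots of unity]
{The Kauffman and Homflypt skein modules of $S^1\times S^2$ at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kauffman and Homflypt skein modules of $S^1\times S^2$ consist of a free part of rank one and
a torsion part, and the usual calculations with Young idempotents break down at roots of unity.
We give bases of both modules over every field of characteristic zero, for all values of the
parameters, and so classify the link invariants which satisfy these skein relations. The bases
are indexed by Jantzen--Seitz partitions and by pairs of them. The main step is to show that
every trace on the Hecke algebra of the spherical braid group is a combination of irreducible
characters.
\end{abstract}
\maketitle

\section{Introduction}

Skein modules were introduced by Przytycki and Turaev in order to carry the polynomial invariants
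of links from $S^3$ to other three-manifolds. The basic example of a closed manifold whose skein
modules have torsion is $S^1\times S^2$. Hoste and Przytycki \cite{HP} showed that its Kauffman
bracket skein module is
\[
\Z[A^{\pm1}]\oplus\bigoplus_{n\geq1}\Z[A^{\pm1}]/(1-A^{2n+4}).
\]
The corresponding question for the two-variable theories has remained open. Gilmer and Zhong
\cite{GZ} proved that the Homflypt skein module is free on the empty link after the quantum
integers and two further families of elements are inverted. Zhong and Lu \cite{ZL} proved the
same for the Kauffman skein module over the field of rational functions. Diamantis \cite{Di}
wrote the Homflypt module as the sum of a free module of rank one and a torsion module, and left
an explicit description of the latter as an open problem.

Unlike the Kauffman bracket, these two theories are governed by the Hecke algebras of all the
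symmetric groups, whose Young idempotents cease to exist when the parameter $q$ is a root of
unity. We compute both skein modules over every field of characteristic zero, with no restriction
on $q\neq1$ or on the framing parameters $t$ and $x$ (see Theorem \ref{thm:main}). The Kauffman
module has a basis indexed by the empty partition and the Jantzen--Seitz partitions of colour
$t^{-2}$ (see Definition \ref{defn:js}). The Homflypt module has a basis indexed by pairs of
Jantzen--Seitz partitions which satisfy one further equation (see Definition \ref{defn:adm}).
If $q$ is not a root of unity, these partitions are rectangles. At a root of unity there are far
more of them; for instance, when $q=-1$ and $t=1$ the Kauffman module has a basis indexed by all
partitions into distinct odd parts. As a consequence, over the universal ground ring each quantum
integer $[e]$ with $e\geq2$ kills a nonzero element of each skein module (see Corollary
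\ref{cor:torsion}). This torsion is lost in the localisations of \cite{GZ,ZL}.

Section 2 fixes the definitions and collects the known results that we use. In Section 3 we
filter the skein modules by the number of points in which a link meets a sphere, and find the
finite dimensional algebras which control the layers. These algebras need not be semisimple, so
they might carry traces other than characters. Section 4 rules this out, using operators which
come from the skein algebra of the torus, studied by Morton and Samuelson \cite{MS}. The bases
are constructed in Section 5. We do not determine the isomorphism type of the modules over the
universal ground ring. In positive characteristic we prove that our elements are linearly
independent, but not that they span.

\section{The skein modules and the Hecke algebras}

\begin{defn}\label{defn:skein}
Let $R$ be a commutative ring with units $s,t,x$ such that $z=s-s^{-1}$ is also a unit, and put
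$q=s^2$. The \emph{\textbf{Kauffman skein module}} $\cK(R)$ is the $R$-module generated by the
isotopy classes of unoriented framed links in $S^1\times S^2$, including the empty link, with
relations
\[
K_+-K_-=z(K_0-K_\infty),\qquad K^{(1)}=\theta K,\qquad K\sqcup\bigcirc=\delta K.
\]
Here $K^{(1)}$ is $K$ with a positive curl added, $\theta=t$ and $\delta=1+(t-t^{-1})/z$.
The \emph{\textbf{Homflypt skein module}} $\cH(R)$ is defined in the same way from oriented
framed links, with first relation
\[
x^{-1}K_+-xK_-=zK_0
\]
and with $\theta=xt$ and $\delta=(t-t^{-1})/z$.
\end{defn}

The parameter $v$ of \cite{GZ} is $t^{-1}$, and $x=t^{-1}$ gives the theory of unframed links.
We write $\cS(R)$ for either module. Let $F_n\subseteq\cS(R)$ be the span of the links which meet
$\{1\}\times S^2$ transversally in at most $n$ points. The module $\cH(R)$ is graded by the
homology class $d\in\Z$ of a link.

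Let $\cD$ be the category of framed tangles in $D^2\times[0,1]$ modulo the same relations. An
object $X$ is a row of $|X|$ points. In the Homflypt case each point $a$ is $\up$ or $\dn$, and
$a^*$ is its opposite; in the Kauffman case $a^*=a$. The product $fg$ has $f$ above $g$. We write
$\ptr$ for the operation of closing the last strand to the right. On the last two strands,
$\varepsilon$ denotes a cap followed by a cup, and $\sigma$ denotes the elementary braid,
whatever the orientations. Thus $\ptr(\sigma^{\pm1})=\theta^{\pm1}$ when the two points are
alike, and $\sigma^{\pm1}$ multiplies a cup by $\theta^{\mp1}$. The skein relations read
\begin{equation}\label{eqn:skein}
\sigma=\begin{cases}
\sigma^{-1}+z-z\varepsilon&\text{(Kauffman)},\\
x^2\sigma^{-1}+xz&\text{(Homflypt, equal orientations)},\\
x^{-2}\sigma^{-1}-x^{-1}z\varepsilon&\text{(Homflypt, opposite orientations)}.
\end{cases}
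\end{equation}

Call a tangle diagram \emph{reduced} if it has no closed component, no strand crosses itself, and
no two strands cross twice. Any choice of one reduced diagram for each matching of the endpoints,
compatible with the orientations, gives a basis of $\Hom_\cD(X,Y)$; see \cite{MW,Tu}.

The Hecke algebra $H_r$ has generators $T_1,\ldots,T_{r-1}$, the braid relations, and the
relations $T_i-T_i^{-1}=z$. Its Jucys--Murphy elements are $L_1=1$ and $L_{i+1}=T_iL_iT_i$. Let
$J_n$ be the ideal of $\cD$ spanned by the morphisms which factor through an object with fewer
than $n$ points. Every object with $n$ points is isomorphic to a unique \emph{standard} object
$Z$. This is the row of $n$ points in the Kauffman case, and $\up^r\dn^{r'}$ with $r+r'=n$ in the
Homflypt case, where we put $d=r-r'$. The basis theorem gives
\begin{equation}\label{eqn:top}
\End_\cD(Z)/J_n\cong H_n\quad\text{or}\quad H_r\otimes H_{r'},
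\end{equation}
respectively. A positive crossing of like strands corresponds to $T_i$ in the first case and to
$xT_i$ in the second.

Let $\beta_{X,a}\in\End_\cD(X\otimes a)$ be the braid in which the last strand encircles all the
others, and put $y_{X,a}=\theta^2\beta_{X,a}$. Isotopy gives
\begin{align}
\beta_{Y,a}(f\otimes1)&=(f\otimes1)\beta_{X,a}\qquad\text{for }f:X\to Y,\label{eqn:nat}\\
\beta_{X\otimes b,a}&=\sigma(\beta_{X,a}\otimes1)\sigma,\label{eqn:rec}\\
y_{X\otimes a^*,a}(1_X\otimes\mathrm{cup})
 &=(\beta_{X,a^*}^{-1}\otimes1)(1_X\otimes\mathrm{cup}),\label{eqn:cup}
\end{align}
together with the upside-down form of (\ref{eqn:cup}) for a cap. Let $I$ be the ideal of $\cD$
generated under composition by all $y_{X,a}-1$, and let $\cC=\cD/I$. We write $\Tr\cC$ for the
quotient of $\bigoplus_X\End_\cC(X)$ by the span of all $fg-gf$. Similarly $\Tr A=A/[A,A]$ for an
algebra $A$, and a \emph{trace} on $A$ is a linear form on $\Tr A$.

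\begin{lemma}\label{lem:trace}
Closing tangles gives an isomorphism $\Tr\cC\cong\cS(R)$, under which $F_n$ is the span of the
endomorphisms of objects with at most $n$ points.
\end{lemma}

\begin{proof}
This is the usual handle slide description (cf.\ \cite[Section 2]{GZ} and
\cite[Section 5]{ZL}). Cutting along $\{1\}\times S^2$ turns a link into a tangle in
$S^2\times[0,1]$, and moving part of the link across the cut replaces $fg$ by $gf$. Tangles and
skein relations can be pushed off the line $\{\infty\}\times[0,1]$, and a generic isotopy crosses
this line finitely often. At such a moment we may take the moving arc to be the last strand of an
identity tangle $1_{X\otimes a}$. It is replaced by a strand which encircles the others and has
two curls, that is, by $y_{X,a}^{\pm1}$. The sign of the curls is fixed by the fact that the move
does not change a cup.
\end{proof}

Now let $R=\kk$ be a field and let $e\in\{2,3,\ldots,\infty\}$ be the order of $q$. Congruence
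modulo $\infty$ means equality. The box in row $i$ and column $j$ of a partition $\lambda$ has
content $\ct=j-i$, and $h(\lambda)$ denotes the number of rows.

\begin{defn}\label{defn:js}
Let $\lambda=(l_1^{a_1},\ldots,l_p^{a_p})$ be a nonempty partition, where $l_1>\cdots>l_p$. It is
\emph{$e$-regular} if every $a_i<e$. It is a \emph{\textbf{Jantzen--Seitz partition}} if moreover
\[
l_i-l_{i+1}+a_i+a_{i+1}\equiv0\pmod e\qquad\text{for }1\leq i<p,
\]
and its \emph{colour} is then $q^{l_1-a_1}$. For $c\in\kk^\times$, the set $\JS(c)$ consists of
the empty partition and the Jantzen--Seitz partitions of colour $c$.
\end{defn}

We use the following facts about $H_r$ over $\kk$, for $r\geq1$.
\begin{enumerate}
\item[(H1)] The simple modules $D^\lambda$ are absolutely simple and are indexed by the
$e$-regular partitions of $r$. Their characters are integral combinations of the characters of
Specht modules. If $e=\infty$ then $H_r$ is semisimple.
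\item[(H2)] The eigenvalues of $L_r$ are powers of $q$, and $\sum_iL_i^{\pm1}$ acts on
$D^\lambda$ as the scalar $\sum_{\square\in\lambda}q^{\pm\ct(\square)}$.
\item[(H3)] The element $L_r$ acts on $D^\lambda$ as the scalar $c$ if and only if
$\lambda\in\JS(c)$.
\end{enumerate}
For (H1) and (H2) see \cite{Ma}. By \cite[Proposition 5.20 and Section 7.2]{CR}, $L_r$ is a
scalar on $D^\lambda$ exactly when $D^\lambda$ stays simple over $H_{r-1}$. This happens exactly
for the Jantzen--Seitz partitions, and the box removed is then the highest removable one; see
\cite{FLOTW} in characteristic zero and \cite{Br} in general. This is (H3).

For $c\in R^\times$ we define the \emph{spherical Hecke algebra}
\[
A_r(c)=H_r/(L_r-c),\qquad A_0(c)=R.
\]
Over a field, its simple modules are the $D^\lambda$ with $\lambda\in\JS(c)$ and $|\lambda|=r$.

\section{Construction of the algebras $B_Z$}

In this section we compute
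\[
B_Z=\End_\cC(Z)/J_n
\]
for a standard object $Z$ with $n$ points. The ideal $I$ has generators on arbitrarily many
strands, so we must first see what these contribute after capping off. Let
$M_b(X)=\ptr(\beta_{X,b})$. This is the identity of $X$ encircled by a meridian, whose
orientation is determined by $b$. Note that $\ptr(\beta_{X,b}^{-1})=M_{b^*}(X)$.

\begin{lemma}\label{lem:gens}
Modulo $J_n$, the ideal $I(Z,Z)$ of $\End_\cD(Z)$ is generated by the elements $M_b(Z)-\delta$
and the elements $w^{-1}(y_{X,a}-1)w$, where $w:Z\to X\otimes a$ is a braid.
\end{lemma}

\begin{proof}
The ideal is spanned by the elements $g(y_{X,a}-1)f$ with $f:Z\to X\otimes a$ and
$g:X\otimes a\to Z$. Put $b=a^*$ and write $f=(f'\otimes1)(1_Z\otimes\mathrm{cup})$ with
$f':Z\otimes b\to X$. By (\ref{eqn:nat}) and (\ref{eqn:cup}),
\[
g(y_{X,a}-1)f=g(f'\otimes1)\bigl((\beta_{Z,b}^{-1}-1)\otimes1\bigr)(1_Z\otimes\mathrm{cup}).
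\]
Hence $I(Z,Z)$ is the span of the elements
\[
\Phi(G)=\ptr\bigl(G(\beta_{Z,b}^{-1}-1)\bigr),\qquad G\in\End_\cD(Z\otimes b).
\]
We let $G$ run through a basis of reduced diagrams. If $G$ joins two bottom points of $Z$, we may
take $G=G'(f\otimes1)$, where $f$ has a target with $n-2$ points. Then $\Phi(G)\in J_n$ by
(\ref{eqn:nat}). The same holds if $G$ joins two top points of $Z$. For each remaining matching
we may take
\[
G=(w'\otimes1)G_0(w\otimes1),\qquad G_0\in\{1,\sigma,\varepsilon\},
\]
with braids $w$ and $w'$. Then $\Phi(G)=w'\Phi(G_0)w$. The three values are
\begin{align*}
\ptr(\beta_{Z,b}^{-1}-1)&=M_{b^*}(Z)-\delta,\\
\ptr\bigl(\sigma(\beta_{X\otimes b,b}^{-1}-1)\bigr)
 &\stackrel{(\ref{eqn:rec})}{=}\theta^{-1}\beta_{X,b}^{-1}-\theta=\theta(y_{X,b}^{-1}-1),\\
\ptr\bigl(\varepsilon(\beta_{X\otimes b^*,b}^{-1}-1)\bigr)
 &\stackrel{(\ref{eqn:cup})}{=}y_{X,b^*}-1,
\end{align*}
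and the lemma follows.
\end{proof}

We next find the images of these generators under (\ref{eqn:top}). In the Homflypt case write
$L_i$ and $\bar L_j$ for the Jucys--Murphy elements of the two factors, and put
\[
\xi=x^{2d},\qquad c_+=\xi^{-1}t^{-2},\qquad c_-=\xi t^{-2}.
\]

\begin{lemma}\label{lem:B}
In the Kauffman case, $B_Z$ is the quotient of $A_n(t^{-2})$ by $M-\delta$, where
\[
M=\delta+z\sum_i(tL_i-t^{-1}L_i^{-1}).
\]
In the Homflypt case, $B_Z$ is the quotient of $A_r(c_+)\otimes A_{r'}(c_-)$ by $M_\up-\delta$
and $M_\dn-\delta$, where
\begin{align*}
M_\up&=\xi\Bigl(\delta+zt\sum_iL_i-zt^{-1}\sum_j\bar L_j^{-1}\Bigr),\\
M_\dn&=\xi^{-1}\Bigl(\delta+zt\sum_j\bar L_j-zt^{-1}\sum_iL_i^{-1}\Bigr).
\end{align*}
\end{lemma}

\begin{proof}
Two braids $w$ with the same target differ by an automorphism of $Z$, so one $w$ for each $a$
suffices in Lemma \ref{lem:gens}. In the Kauffman case $y_{X,a}$ maps to $t^2L_n$. In the
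Homflypt case, (\ref{eqn:skein}) shows that $\sigma^2\equiv x^{-2}$ modulo $J_n$ on opposite
strands. So, taking for $w$ the identity or the interchange of the two blocks, $y_{X,\up}$ maps
to $\xi t^2L_r$ and $y_{X,\dn}$ maps to $\xi^{-1}t^2\bar L_{r'}$.

The formulae for the meridians are well known (cf.\ \cite{BB,MH}), and are obtained as follows.
By (\ref{eqn:rec}), $M_b(X\otimes a)=\ptr(\sigma(\beta_{X,b}\otimes1)\sigma)$. Apply
(\ref{eqn:skein}) to the lower $\sigma$. Replacing it by $\sigma^{-1}$, by $1$ or by
$\varepsilon$ gives, respectively,
\[
M_b(X)\otimes1,\qquad\theta\beta_{X,a},\qquad\theta^{-1}\beta_{X,a}^{-1},
\]
the last by (\ref{eqn:cup}). Therefore
\[
M_b(X\otimes a)=\begin{cases}
M_b(X)\otimes1+z(t\beta_{X,a}-t^{-1}\beta_{X,a}^{-1})&\text{(Kauffman)},\\
x^2\bigl(M_b(X)\otimes1+zt\beta_{X,a}\bigr)&\text{(Homflypt, }a=b),\\
x^{-2}\bigl(M_b(X)\otimes1-zt^{-1}\beta_{X,a}^{-1}\bigr)&\text{(Homflypt, }a=b^*).
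\end{cases}
\]
Now add the points of $Z$ one at a time. In the Homflypt case the braids $\beta_{X,a}$ which
occur map to $x^{2(i-1)}L_i$ and $x^{2(j-1-r)}\bar L_j$, and the stated formulae result.
\end{proof}

For the rest of this section let $R=\kk$ be a field. We determine the simple modules on which the
meridians act as $\delta$.

\medskip
\noi\textbf{Claim:}\quad If $\lambda\in\JS(c)$ and $h=h(\lambda)$, then
\begin{equation}\label{eqn:contents}
z^2\sum_{\square\in\lambda}q^{\ct(\square)}=q^{-h}+cq^h-c-1
=cz^2\sum_{\square\in\lambda}q^{-\ct(\square)}.
\end{equation}

\medskip
This is clear for $\lambda=\emptyset$. For any partition, induction on the number of boxes and
the identity $z^2=q-2+q^{-1}$ give
\[
1+z^2\sum_{\square\in\lambda}q^{\pm\ct(\square)}
=\sum_{\text{addable}}q^{\pm\ct}-\sum_{\text{removable}}q^{\pm\ct}.
\]
The removable boxes have contents $\rho_i=l_i-a_1-\cdots-a_i$. The addable boxes have contents
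$\rho_i+a_i$ and $-h$. The Jantzen--Seitz congruences say that $\rho_i+a_i\equiv\rho_{i+1}$ for
$i<p$, and summing them gives $\rho_p+a_p\equiv\rho_1+h$. As $c=q^{\rho_1}$, the right side
reduces to $q^{\mp h}+(cq^h)^{\pm1}-c^{\pm1}$. This proves the claim.

In the Kauffman case $c=t^{-2}$, so (H2) and (\ref{eqn:contents}) show that $M-\delta$ acts as
zero on every simple $A_n(t^{-2})$-module. In the Homflypt case take $\lambda\in\JS(c_+)$ and
$\mu\in\JS(c_-)$, with $h$ and $h'$ rows. On $D^\lambda\otimes D^\mu$ we have
\begin{align*}
z(M_\up-\delta)
&=(\xi-1)(t-t^{-1})+\xi t(q^{-h}+c_+q^h-c_+-1)\\
&\qquad-t(q^{-h'}+c_-q^{h'}-c_--1)\\
&=\xi tq^{-h}+t^{-1}q^h-tq^{-h'}-\xi t^{-1}q^{h'}\\
&=t^{-1}q^{-h}(t^2-q^{h+h'})(\xi-q^{h-h'}).
\end{align*}
The value of $z(M_\dn-\delta)$ is obtained by exchanging $h$ with $h'$ and inverting $\xi$, so it
vanishes under the same condition.

\begin{defn}\label{defn:adm}
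In the Kauffman case, an \emph{\textbf{admissible label}} is a partition $\lambda\in\JS(t^{-2})$,
and its \emph{size} is $|\lambda|$. In the Homflypt case, an admissible label is a pair of
partitions $(\lambda,\mu)$ such that, with $d=|\lambda|-|\mu|$,
\begin{enumerate}
\item[(a)] $\lambda\in\JS(x^{-2d}t^{-2})$ and $\mu\in\JS(x^{2d}t^{-2})$;
\item[(b)] $t^2=q^{h(\lambda)+h(\mu)}$ or $x^{2d}=q^{h(\lambda)-h(\mu)}$.
\end{enumerate}
Its size is $|\lambda|+|\mu|$.
\end{defn}

An admissible label $\nu$ determines a standard object $Z_\nu$, with $n=|\lambda|$ or with
$(r,r')=(|\lambda|,|\mu|)$. It also determines a module $D_\nu$, namely $D^\lambda$ or
$D^\lambda\otimes D^\mu$. We have proved the following.

\begin{lemma}\label{lem:simples}
Over any field, the simple $B_Z$-modules are the $D_\nu$ with $\nu$ admissible and $Z_\nu=Z$.
They are absolutely simple.\qed
\end{lemma}

\noi\textbf{Remark:} The name follows the theory of cyclotomic Birman--Murakami--Wenzl algebras.
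There too a polynomial relation for a looping generator, applied to tangles with a cap, forces
equations on the values of closed loops \cite{WY}. The relation $y=1$ has degree one.

\section{Traces on the spherical Hecke algebra}

The aim of this section is the following theorem. The corresponding statement for $H_r$ itself is
false when $r\geq e$.

\begin{thm}\label{thm:traces}
Let $\kk$ be a field of characteristic zero, let $c\in\kk^\times$ and let $A=A_r(c)$. Then every
trace on $A$ is a linear combination of irreducible characters. Equivalently,
$\rad A\subseteq[A,A]$.
\end{thm}

By (H1) and (H2), $A$ is semisimple if $e=\infty$, and is zero if $r\geq1$ and $c$ is not a power
of $q$. So henceforth in this section assume that $e<\infty$ and $c^e=1$.

Let $v$ be an indeterminate, let $\cO$ be the localisation of $\kk[v]$ at the ideal $(v-s)$, and
put $\{n\}=v^n-v^{-n}$. Then $\{n\}$ is a unit if $e\nmid n$. If $e\mid n$ and $n\neq0$, it
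generates the maximal ideal. Consider the Hecke algebras $H_r(\cO)$ with parameter $v$ in place
of $s$. Placing braids side by side makes
\[
\Lambda=\bigoplus_{r\geq0}\Tr H_r(\cO)
\]
a graded ring, whose reduction $\Lambda_\kk$ is $\bigoplus_r\Tr H_r$. It is generated by the
classes $\gamma_m$ of $T_1\cdots T_{m-1}\in H_m(\cO)$; see \cite{GP}. Let $\chi^\lambda$ be the
character of a Specht module over $\cO$, let $S_\lambda$ be a Schur function and let $p_j$ be a
power sum. The map $\ch(g)=\sum_\lambda\chi^\lambda(g)S_\lambda$ is a ring homomorphism from
$\Lambda$ to the symmetric functions over $\kk(v)$, and Ram's Frobenius formula \cite{Ra} states
that
\[
1+\{1\}\sum_{m\geq1}\ch(\gamma_m)w^m=\exp\Bigl(\sum_{j\geq1}\{j\}p_j\frac{w^j}{j}\Bigr).
\]
Hence $\ch$ identifies $\Lambda$ with the polynomial ring over $\cO$ in the variables
\[
p_j\quad(e\nmid j),\qquad u_j=\{ej\}p_{ej}\quad(j\geq1).
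\]
Let $\fm$ be the ideal of $\Lambda_\kk$ generated by the $u_j$. Let $\cR\subseteq\Lambda_\kk$ be
the span of the classes of $g(L_r-c)$, for $r\geq1$ and $g\in H_r$. Thus $\Tr A_r(c)$ is the
degree $r$ part of $\Lambda_\kk/\cR$. We shall show that $\fm\subseteq\cR$.

For $m\geq1$ and $n\in\Z$, define an operator on symmetric functions by
\[
P_{m,n}S_\lambda=\sum_\mu(-1)^{h(\mu/\lambda)-1}v^{n(2j+m-1)}S_\mu.
\]
The sum is over the border strips $\mu/\lambda$ with $m$ boxes, $h(\mu/\lambda)$ is the number of
rows of the strip, and $j,\ldots,j+m-1$ are its contents. In the semi-infinite wedge space this
is the operator $\sum_jv^{n(2j+m-1)}E_{j+m,j}$. Multiplying matrices therefore gives
\begin{equation}\label{eqn:comm}
[P_{m,n},P_{m',n'}]=\{nm'-mn'\}P_{m+m',n+n'},
\end{equation}
which is the relation of the torus skein algebra \cite{MS}. The boson--fermion correspondence
\cite[Lectures 5 and 6]{KR} gives
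\begin{equation}\label{eqn:vertex}
\{n\}P_{m,n}=[w^m]\,\exp\Bigl(\sum_{j\geq1}\{nj\}p_j\frac{w^j}{j}\Bigr)
\exp\Bigl(\sum_{j\geq1}\{nj\}w^{-j}\frac{\partial}{\partial p_j}\Bigr),
\end{equation}
where $[w^m]$ takes the coefficient of $w^m$. By the branching rule over $\kk(v)$, the operator
$P_{1,n}$ sends the class of $g\in H_r(\cO)$ to the class of $gL_{r+1}^n$. In particular it
preserves $\Lambda$.

\begin{lemma}\label{lem:slide}
For all $f\in\Lambda_\kk$, $m\geq1$ and $n_1,\ldots,n_m\in\Z$,
\[
P_{1,n_m}\cdots P_{1,n_1}f\equiv
c^{n_1+\cdots+n_m}\,f\cdot\bigl(P_{1,-n_1}\cdots P_{1,-n_m}1\bigr)\pmod\cR.
\]
\end{lemma}

\begin{proof}
Let $f$ be the class of $g\in H_r$. The left side is the class of
$gL_{r+1}^{n_1}\cdots L_{r+m}^{n_m}$. Define $N_{r+m}=1$ and $N_i=T_iN_{i+1}T_i$. Since
$L_i=T_i^{-1}L_{i+1}T_i^{-1}$, downward induction gives $L_i=cN_i^{-1}$ in $A_{r+m}(c)$. The
elements $N_{r+1},\ldots,N_{r+m}$ lie in the copy of $H_m$ on the last $m$ strands. Conjugation
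by the half twist on these strands takes $N_{r+i}$ to the Jucys--Murphy element $L_{m+1-i}$ of
that copy. So modulo $\cR$ we obtain $c^{n_1+\cdots+n_m}f$ times the class of
$L_m^{-n_1}\cdots L_1^{-n_m}$, as required.
\end{proof}

\begin{lemma}\label{lem:good}
If $m\geq1$ and $e\nmid m$, then $P_{m,e}$ and $P_{m,-e}$ preserve $\Lambda$, and
\[
P_{m,e}f\equiv f\cdot(P_{m,-e}1)\pmod\cR\qquad\text{for all }f\in\Lambda_\kk.
\]
\end{lemma}

\begin{proof}
Call $(m,n)$ \emph{good} if $P_{m,n}$ is an $\cO$-linear combination of products
$P_{1,n_m}\cdots P_{1,n_1}$ with $\sum n_i=n$, in such a way that the same combination of the
products $P_{1,-n_1}\cdots P_{1,-n_m}$ is $P_{m,-n}$. Every $(1,n)$ is good. Relation
(\ref{eqn:comm}) is preserved by reversing products and negating second indices. Hence the sum of
good pairs $(m,n)$ and $(m',n')$ is good whenever $e\nmid nm'-mn'$. Adding $(1,0)$ repeatedly
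shows that every $(m,1)$ is good. For $m\geq2$ we have
\[
(m,e)=(m-1,1)+(1,e-1),\qquad 1-(m-1)(e-1)\equiv m\pmod e.
\]
So $(m,e)$ is good. Now apply Lemma \ref{lem:slide} and use $c^e=1$.
\end{proof}

\begin{lemma}\label{lem:m}
The ideal $\fm$ is contained in $\cR$.
\end{lemma}

\begin{proof}
Put $\hbar=\{e\}$ and $\eta=s^e=\pm1$, so that $\{ej\}/\hbar\equiv j\eta^{j-1}$ modulo $\hbar$.
We expand (\ref{eqn:vertex}) for $n=\pm e$. The terms of the first exponential with $e\mid j$
contribute $U(w)^{\pm1}$, where
\[
U(w)=\exp\Bigl(\sum_{j\geq1}\frac{\{e^2j\}}{\{ej\}}\,u_j\frac{w^{ej}}{ej}\Bigr).
\]
Write $U(w)=\sum_jU_jw^{ej}$ and $U(w)^{-1}=\sum_jU'_jw^{ej}$. The ratios $\{e^2j\}/\{ej\}$ are
units of $\cO$. Hence the images of $U_1,U_2,\ldots$ generate $\fm$, and $U'_j\in\fm$ for
$j\geq1$. In the second exponential, a term with $e\mid j$ involves
\[
\{ej\}\frac{\partial}{\partial p_j}=\{ej\}\{j\}\frac{\partial}{\partial u_{j/e}},
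\]
which is divisible by $\hbar^2$ as an operator on $\Lambda$. For $j>0$ with $e\nmid j$, put
\[
\alpha_j=\eta^{j-1}p_j,\qquad\alpha_{-j}=j\eta^{j-1}\frac{\partial}{\partial p_j}.
\]
Then, modulo $\hbar^2$,
\[
\pm\hbar P_{m,\pm e}\equiv[w^m]\,U(w)^{\pm1}\Bigl(1\pm\hbar\sum_{j\in\Z,\ e\nmid j}\alpha_jw^j\Bigr).
\]
If $e\nmid m$, then $U(w)^{\pm1}$ has no term in $w^m$. So on $\Lambda_\kk$ we have
\[
P_{m,e}=\sum_{j\geq0}U_j\alpha_{m-ej},\qquad P_{m,-e}1=\sum_{0\leq j<m/e}U'_j\alpha_{m-ej}.
\]
Take $m=ei-1$ with $i\geq1$, and substitute into Lemma \ref{lem:good}. The terms with $j=0$
cancel, and there remains
\begin{equation}\label{eqn:key}
U_i\frac{\partial f}{\partial p_1}
+\sum_{1\leq j<i}(U_j-U'_j)\alpha_{e(i-j)-1}f
+\sum_{j>i}U_j\alpha_{-e(j-i)-1}f\ \in\ \cR.
\end{equation}
Neither sum involves $\partial/\partial p_1$. Thus both lie in $p_1^{a+1}\fm$ whenever $f$ is
divisible by $p_1^{a+1}$.

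The ideal $p_1^a\fm$ is spanned by the elements $U_ip_1^ag$ with $g$ homogeneous. In
characteristic zero, $p_1^ag=\partial f/\partial p_1$ for a homogeneous $f$ divisible by
$p_1^{a+1}$. So (\ref{eqn:key}) gives, in each degree $r$,
\[
(p_1^a\fm)_r\subseteq\cR+(p_1^{a+1}\fm)_r.
\]
Since $(p_1^a\fm)_r=0$ for $a>r$, downward induction on $a$ gives $\fm_r\subseteq\cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:traces}]
Elements of $\Lambda$ have Schur coefficients in $\cO$, and those of $u_j$ are divisible by
$\hbar$. Hence the characters of Specht modules over $\kk$ vanish on $\fm$, and by (H1) so do the
irreducible characters of $H_r$. The dimension of $(\Lambda_\kk/\fm)_r$ is the number of
partitions of $r$ with no part divisible by $e$. This equals the number of $e$-regular partitions
of $r$. The irreducible characters are linearly independent, so they form a basis of the dual of
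$(\Lambda_\kk/\fm)_r$.

By Lemma \ref{lem:m}, a trace on $A$ pulls back to a combination of irreducible characters of
$H_r$. It therefore vanishes on $\rad H_r$, which maps onto $\rad A$. Thus
$\rad A\subseteq[A,A]$. As $A/\rad A$ is a product of matrix algebras over $\kk$, the theorem
follows.
\end{proof}

\section{Constructing bases of the skein modules}

Let $\kk$ be a field. We attach to each admissible label $\nu$ an element of $\cS(\kk)$ and a
link invariant. Write $Z=Z_\nu$. By Lemma \ref{lem:simples}, there is a combination of tangles
$b_\nu\in\End_\cC(Z)$ which has trace $1$ on $D_\nu$ and trace $0$ on every other simple
$B_Z$-module. Let $\hat b_\nu\in\cS(\kk)$ be its closure.

For an object $X$, let $V_\nu(X)$ be the quotient of
\[
\Hom_\cC(Z,X)\otimes_{\End_\cC(Z)}D_\nu
\]
by the subspace of vectors killed by every morphism $X\to Z$. Then $V_\nu$ is a linear functor
from $\cC$ to finite dimensional vector spaces, and $V_\nu(Z)=D_\nu$. By Lemma \ref{lem:trace},
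taking the trace of an endomorphism of $X$ on $V_\nu(X)$ defines a linear form
$\tau_\nu:\cS(\kk)\to\kk$.

\begin{thm}\label{thm:main}
Over any field $\kk$, the elements $\hat b_\nu$, for $\nu$ admissible, are linearly independent
in $\cS(\kk)$. If $\kk$ has characteristic zero, then they form a basis, and those of size at
most $n$ form a basis of $F_n$. Furthermore, every $\kk$-valued invariant of framed links in
$S^1\times S^2$ which satisfies the skein relations is then uniquely of the form
$\sum_\nu a_\nu\tau_\nu$ with $a_\nu\in\kk$. Only finitely many terms of this sum are nonzero on
any given link.
\end{thm}

\begin{proof}
Let $\nu$ have size $n$. If $|X|<n$, then every composite $Z_\nu\to X\to Z_\nu$ lies in $J_n$ and
kills $D_\nu$, so $V_\nu(X)=0$. If $X$ is standard, $|X|=n$ and $X\neq Z_\nu$, then $X$ has a
different homology class and again $V_\nu(X)=0$. Hence $\tau_\nu$ vanishes on $F_{n-1}$, and
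$\tau_\nu(\hat b_{\nu'})=\delta_{\nu\nu'}$ for all $\nu'$ of size $n$. The matrix
$(\tau_\nu(\hat b_{\nu'}))$ is therefore unitriangular, which proves linear independence.

By Lemma \ref{lem:trace}, closure maps $\End_\cC(Z)$ to $F_n$ when $|Z|=n$. It kills commutators
and sends $J_n$ into $F_{n-1}$. So, over any ground ring, it induces a surjection
\begin{equation}\label{eqn:layer}
\bigoplus_{Z\text{ standard},\ |Z|=n}\Tr B_Z\longrightarrow F_n/F_{n-1}.
\end{equation}
Now let $\kk$ have characteristic zero. For finite dimensional algebras whose simple modules are
absolutely simple, the property $\rad A\subseteq[A,A]$ passes to quotients and to tensor
products. By Theorem \ref{thm:traces} and Lemma \ref{lem:B}, it holds for $B_Z$. Hence $\Tr B_Z$
is spanned by the $b_\nu$ with $Z_\nu=Z$. Induction on $n$, using (\ref{eqn:layer}), shows that
the $\hat b_\nu$ of size at most $n$ span $F_n$.

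The invariants in question are the linear forms on $\cS(\kk)$. There are finitely many labels of
each size, so the last two assertions follow from unitriangularity.
\end{proof}

\noi\textbf{Remark:} Suppose that $e<\infty$ and $t^{-2}=q^j$. By \cite[Section 2]{FLOTW}, the
set $\JS(q^j)$ also indexes the irreducible summands of the tensor product
$V(\Lambda_j)\otimes V(\Lambda_0)$ of level one $\widehat{\mathfrak{sl}}_e$-modules. So in
characteristic zero the layers of $\cK(\kk)$ are counted by the branching functions of this
tensor product. For example, if $q=-1$ then
\[
\sum_n\dim(F_n/F_{n-1})\,w^n=
\begin{cases}\prod_{i\geq1}(1+w^{2i-1})&\text{if }t^2=1,\\
\prod_{i\geq1}(1+w^{2i})&\text{if }t^2=-1.\end{cases}
\]

\noi\textbf{Remark:} The Kauffman bracket is a quotient of the Kauffman theory with $s=A$ and
$t=-A^3$, in which only one-row partitions survive. The partition $(n)$ is admissible exactly
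when $A^{2n+4}=1$, in agreement with \cite{HP}.

\medskip
We end with two consequences for more general ground rings. By (\ref{eqn:nat}) and
(\ref{eqn:cup}), $y_{X,a}$ acts trivially on the free $R$-module $\Hom_\cD(\emptyset,X\otimes a)$.
Taking traces on the modules $\Hom_\cD(\emptyset,X)$ therefore gives a map $\tau:\cS(R)\to R$
with $\tau(\emptyset)=1$. Thus $\cS(R)=F_0\oplus\ker\tau$ and $F_0\cong R$. The first corollary
shows that, of the three families of elements inverted in \cite[Theorem 2]{GZ}, only one is
needed, and that this one cannot be dispensed with.

\begin{cor}\label{cor:support}
Let $R$ be as in Definition \ref{defn:skein}. The following are equivalent:
\begin{enumerate}
\item $\cS(R)$ is free on the empty link.
\item $\cS(R)$ is a finitely generated $R$-module.
\item $t^2-q^j$ is a unit of $R$ for every $j\in\Z$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2). If (3) fails, then $t^2$ is a power of $q$ in some residue field $\kk$.
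The set $\JS(t^{-2})$ then contains infinitely many rectangles $\lambda$, and the labels
$\lambda$ and $(\lambda,\lambda)$ are admissible. By Theorem \ref{thm:main},
$\cS(R)\otimes\kk=\cS(\kk)$ is infinite dimensional, so (2) fails.

By Definition \ref{defn:adm}, an admissible label of positive size over a field forces $t^2$ to
be a power of $q$. So if (3) holds and $Z\neq\emptyset$, then $B_Z\otimes\kk=0$ for every residue
field $\kk$, by Lemma \ref{lem:simples}. As $B_Z$ is a finitely generated $R$-module, it is zero.
Now (\ref{eqn:layer}) gives $\cS(R)=F_0$, which is (1).
\end{proof}

\begin{cor}\label{cor:torsion}
Let $R_0=\Z[s^{\pm1},t^{\pm1},x^{\pm1},z^{-1}]$. For every integer $e\geq2$, each of $\cK(R_0)$
and $\cH(R_0)$ contains a nonzero element killed by $[e]=(s^e-s^{-e})/z$.
\end{cor}

\begin{proof}
Suppose instead that $[e]$ acts injectively. Let $\kk=\mathbb C(x)$, choose $s_0\in\mathbb C$
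with $s_0^2$ of order $e$, and let $\cO$ be the localisation of $\kk[v]$ at $(v-s_0)$. The ring
$R=\cO[t^{\pm1}]$ is flat over $R_0$ via $s\mapsto v$. Hence $\cS(R)$ is torsion-free over $\cO$.
In the Homflypt case we consider only the summand $d=0$. Put $N=F_n/F_0\cong F_n\cap\ker\tau$.

By (\ref{eqn:layer}) and Lemma \ref{lem:B}, $N$ has a finite filtration whose factors are
quotients of $\Tr A_r(t^{-2})$, or of its tensor square over $R$, for distinct $r$ with
$1\leq r\leq n$. These are finitely generated over $\cO$, because $t^{-2}=L_r$ in $A_r(t^{-2})$.
So $N$ is free of finite rank over $\cO$. Over $\kk(v)$ the Hecke algebra is semisimple, and
$L_r$ has a single eigenvalue only on the modules indexed by rectangles. Therefore
\[
\Tr A_r(t^{-2})\otimes_\cO\kk(v)\cong\bigoplus_{la=r}\kk(v)[t^{\pm1}]/(t^{-2}-v^{2(l-a)}).
\]
The ideals on the right are pairwise coprime, so the tensor square is the same module. The rank
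of $N$ is thus at most twice the number of pairs $(l,a)$ of positive integers with $la\leq n$,
which is at most $2n(1+\log n)$.

On the other hand, putting $v=s_0$ and $t=1$ maps $N/(v-s_0)N$ onto the corresponding quotient
$F_n/F_0$ over $\kk$. Every partition $\lambda=(l_1,l_2)$ with $l_1>l_2>0$, $l_1\equiv1$ and
$l_2\equiv3\pmod e$ lies in $\JS(1)$, and gives an admissible label $\lambda$ or
$(\lambda,\lambda)$. The number of these labels of size at most $n$ grows like a positive
multiple of $n^2$. For large $n$ this contradicts Theorem \ref{thm:main}.
\end{proof}

\end{document}
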